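\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cO{\mathcal O}
\newcommand\fM{\mathfrak M}
\newcommand\fg{\mathfrak g}
\newcommand\Nb{\overline N}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Sym{\operatorname{Sym}}

\numberwithin{equation}{section}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title[Instantons on $K3$ surfaces]{Intersection cohomology of instanton moduli spaces on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the intersection Betti numbers of the Uhlenbeck compactification of the moduli space of instantons on a $K3$ or abelian surface, for all ranks, Chern classes and polarisations. They are coefficients of one infinite product whose exponents are Betti numbers of Hilbert schemes of points.

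In rank 2 on a $K3$ surface the resulting Euler characteristics are given by theta series of the Leech lattice.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(S,H)$ be a polarised complex $K3$ surface and let $N(r,n)$ be the moduli space of slope stable vector bundles of rank $r$ with $c_1=0$ and $c_2=n$. This is the moduli space of irreducible $SU(r)$ instantons of charge $n$. For $r\ge2$ it is empty unless $n\ge2r$, by Riemann-Roch. Its Uhlenbeck compactification $\Nb(r,n)$ has two sources of singularities: pointlike instantons and reducible connections. We compute its intersection cohomology.

For a projective variety $X$ of pure even dimension write
$$
P(X)\ :=\ t^{-\dim X}\sum_i(-t)^i\dim IH^i(X,\mathbb Q).
$$
Define integers $h_j(d)$ by $P(\Hilb^dS)=\sum_jh_j(d)\,t^j$, with $h_j(d)=0$ for $d<0$. They are given by G\"ottsche's formula \cite{Go},
\begin{equation}\label{got}
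Z_1\ :=\ \sum_{d\ge0}P(\Hilb^dS)\,q^d\ =\ \prod_{m\ge1}\frac1{(1-t^{-2}q^m)(1-q^m)^{22}(1-t^2q^m)}\,.
\end{equation}

\begin{ithm}\label{SU}
Let $n\ge2r\ge4$ and let $H$ be generic. Then $P\big(\Nb(r,n)\big)$ is the coefficient of $p^rq^n$ in
$$
-\prod_{\substack{a,b\ge0\\(a,b)\ne(0,0)}}\ \prod_{j\in\Z}\ \big(1-t^jp^aq^b\big)^{h_j(ab-a^2+1)}.
$$
\end{ithm}

This is a special case of Theorem \ref{main}, which allows any $c_1$, any polarisation, and abelian surfaces. For example the 10-dimensional space $\Nb(2,4)$ has no odd intersection cohomology, and its even intersection Betti numbers up to the middle degree are
$$
1,\quad22,\quad254,\quad2046,\quad12904,\quad67826.
$$
The total dimension is $98280$, the number of pairs $\pm\lambda$ of shortest vectors in the Leech lattice $\Lambda$. This persists for all rank 2 instantons. Fix $c_1$, let $\Nb_k$ be the compactified moduli space in rank 2 with $c_2-c_1^2/4=k$ for a generic polarisation, and let $I\chi(\Nb_k)$ be the Euler characteristic of its intersection cohomology.

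\begin{ithm}\label{leech}
Set $\xi=0$ if $c_1$ is divisible by $2$. Otherwise choose $\xi\in\Lambda$ with $\xi^2\in\{6,8\}$ and $\xi^2\equiv c_1^2\pmod4$. Then
$$
\sum_kI\chi(\Nb_k)\,q^k\ =\ \frac12\prod_{m\ge1}(1-q^m)^{-24}\sum_{0\ne\lambda\in\xi+2\Lambda}q^{\lambda^2/4}.
$$
\end{ithm}

Euler characteristics of instanton moduli spaces on $K3$ surfaces have been studied since Vafa and Witten's test of S-duality \cite{VW}. When there are no reducible connections the intersection cohomology is easy to find. The Gieseker moduli space is then smooth and its map to the Uhlenbeck space is semismall with irreducible fibres \cite{Ba}, so one divides the generating series of the former by \eqref{got}. For $c_1=0$ this fails. The Gieseker space is singular whenever $\gcd(r,n)>1$, and the fibres over reducible connections have many components. The closest earlier results concern
\begin{itemize}
\item Uhlenbeck spaces of framed instantons on $\C^2$ \cite{BFG} and on ALE spaces \cite{Na},
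\item singular Gieseker spaces on surfaces with $K_S\cdot H<0$ \cite{MM},
\item singular Gieseker spaces on $K3$ surfaces, in O'Grady's 10-dimensional example \cite{dCRS} and in general \cite{DHS1,DHS2,DHKSV}.
\end{itemize}

The proof rests on two recent theorems. Davison, Hennecart and Schlegel Mejia \cite{DHS2} show that the BPS cohomology of a 2-Calabi-Yau abelian category is half of a generalised Kac-Moody algebra generated by intersection cohomology, in line with a proposal of Harvey and Moore \cite{HM}. Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV} prove $\chi$-independence of BPS cohomology for 1-dimensional sheaves on $S$. We apply the first to a category whose polystable objects are the ideal instantons. The second, moved to positive rank, shows that its root multiplicities depend only on the square of the Mukai vector. Borcherds' denominator formula then recovers the simple roots from the multiplicities, as in Bozec and Schiffmann's work on quivers \cite{BS}.

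\subsection*{Plan}
Section \ref{cat} sets up the category. In Section \ref{div} we compute its BPS cohomology by wall crossing and deforming to rank 0, a reduction used for numerical invariants in \cite{To2,MT} and for $K$-theoretic invariants in \cite{Th}. Section \ref{den} proves the general formula and Theorem \ref{SU}. Section \ref{comp} proves Theorem \ref{leech} and finds the limit of the Betti numbers as $n\to\infty$.

\section{Instantons as semistable objects}\label{cat}

Let $S$ be a projective $K3$ or abelian surface with any polarisation $H$. We use the Mukai pairing
$$
\big((r,c,s),(r',c',s')\big)\ =\ c\cdot c'-rs'-sr',
$$
so $(v(E),v(F))=-\chi(E,F)$. For a Mukai vector $w$ of positive rank let $N(w)$ be the moduli space of slope stable bundles of class $w$. It is empty or smooth of dimension $w^2+2$. Let $\Nb(w)$ be its closure in the algebraic Uhlenbeck space \cite[Section 8.2]{HL}; see \cite{Li,GSTW} for the comparison with gauge theory. We set $P(\emptyset)=0$.

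\subsection{The category}
Fix $\mu\in\mathbb Q$. Let $\sigma$ be Bridgeland's stability condition \cite{Br} with central charge $(e^{B+i\omega},\,\cdot\,)$, where $B=\mu H/H^2$ and $\omega$ is a large multiple of $H$. Let $\cA\subset D^b(S)$ be its category of semistable objects of phase $0$. This is an abelian category of finite length, closed under extensions. By \cite{Hu} its simple objects are
\begin{itemize}
\item the slope stable vector bundles of slope $\mu$, and
\item the shifted skyscraper sheaves $\cO_x[-1]$.
\end{itemize}
So a polystable object is a polystable bundle together with an effective 0-cycle, which is an ideal instanton.

Let $\Gamma$ consist of the classes $(0,0,-n)$ with $n>0$, together with the algebraic Mukai vectors $w$ of positive rank and slope $\mu$ satisfying
$$
w^2\ge-2\ \text{ if $S$ is $K3$},\qquad w^2\ge0\ \text{ if $S$ is abelian}.
$$
It contains the classes of all simple objects. Let $\Gamma^+$ be the monoid it generates. We call $w\in\Gamma^+$ a \emph{summand} of $v$ if $v-w\in\Gamma^+$.

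Each $v$ has only finitely many decompositions $v=\sum w_i$ with $w_i\in\Gamma$. Indeed, write $e^{-B}w_i=(r_i,\xi_i,s_i)$. Then $\xi_i\cdot H=0$, so $s_i\le(\xi_i^2+2)/2r_i\le1$ when $r_i>0$, while $s_i\le-1$ when $r_i=0$. Since $\sum r_i$ and $\sum s_i$ are fixed, the Hodge index theorem leaves finitely many possibilities. So power series in the symbols $e^w$, $w\in\Gamma^+$, form a ring.

\begin{lem}\label{orth}
If $w,w'\in\Gamma$ have nonnegative squares then $(w,w')\ge0$, and equality forces $w^2=w'^2=0$ with $w,w'$ proportional.
\end{lem}

\begin{proof}
If $w=(0,0,-n)$ then $(w,w')=nr'$. If both ranks are positive then
$$
(w,w')\ =\ \frac{r'}{2r}\,w^2+\frac r{2r'}\,w'^2-\frac{rr'}2\Big(\frac cr-\frac{c'}{r'}\Big)^2.
$$
The class $c/r-c'/r'$ is orthogonal to $H$, so all three terms are nonnegative, and the last vanishes only if this class does.
\end{proof}

\subsection{Moduli}
The objects of $\cA$ of class $w$ form an Artin stack $\fM(w)$ of finite type, open in the stack of complexes on $S$ \cite{To1}. It has a proper good moduli space $M(w)$ \cite{AHH}. In rank 0 this is a symmetric power of $S$. In positive rank Tajakka \cite{Ta} proves that $M(w)$ is projective and receives a bijective morphism from the Uhlenbeck space. Thus the closure $\overline{M^s}(w)$ of the locus of simple objects is homeomorphic to $\Nb(w)$, and
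\begin{equation}\label{same}
P\big(\overline{M^s}(w)\big)\ =\ P\big(\Nb(w)\big).
\end{equation}

Since $\cA$ is not a category of sheaves, we check the geometric properties needed to apply \cite{DHS1,DHS2}.

\begin{lem}\label{hyp}
Each $\fM(w)$ is the quotient of a quasi-projective scheme by a linearised action of a general linear group. The universal complex $R\!\Hom$ on $\fM(w)\times\fM(w')$ is represented by vector bundles in degrees $0,1,2$. The direct sum maps between the $M(w)$ are finite, and the map taking a short exact sequence to its middle term is proper.
\end{lem}

\begin{proof}
Choose a slope stable bundle $G$ of slope $\mu$, of rank larger than that of $w$, and with $c_2\gg0$ \cite[Section 5.2]{HL}. Let $E$ be a simple object whose class is a summand of $w$. Then $E\not\cong G$, so $\Hom(G,E)=0=\Ext^2(G,E)$, while $\dim\Ext^1(G,E)=(v(G),v(E))>0$. So $\Ext^1(G,\,\cdot\,)$ is exact and faithful on iterated extensions of such $E$. It defines a vector bundle on $\fM(w)$ on which all stabilisers act faithfully. Its frame bundle is an algebraic space which is cohomologically affine over $M(w)$, and hence is affine over $M(w)$. This proves the first claim.

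Perfect complexes on these stacks are therefore represented by complexes of vector bundles. Objects of $\cA$ have Exts only in degrees $0,1,2$, by Serre duality, which gives the second claim. The direct sum maps are proper and have finite fibres. Finally, a stack with a good moduli space is $\Theta$-reductive \cite{AHH}, and this is the valuative criterion for the last map.
\end{proof}

Together with the 2-Calabi-Yau structure of $D^b(S)$ this places $\cA$ in the setting of \cite{DHS1,DHS2}. For the associative cohomological Hall product on Bridgeland semistable objects see also \cite{DPS}.

\section{Independence of divisibility}\label{div}

\subsection{The BPS Lie algebra}
In this subsection $\cA$ may also be the category of Gieseker semistable sheaves on $S$ with a fixed reduced Hilbert polynomial.

For each class $w$ of a simple object set $V_w:=IH^*\big(\overline{M^s}(w)\big)[w^2+2]$. If $w^2=0$ take a further copy of $V_w$ in each class $mw$, $m\ge2$. Let $\fg=\bigoplus_w\fg_w$ be the graded Lie superalgebra generated by all of these spaces, subject to the following relations for generators $x,x'$ of classes $w,w'$:
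\begin{equation}\label{serre}
\begin{aligned}
{}[x,x']&=0&&\text{if }(w,w')=0,\\
(\operatorname{ad}x)^{1+(w,w')}x'&=0&&\text{if }w^2=-2\text{ and }w'\ne w.
\end{aligned}
\end{equation}
Write $\Omega_w:=\sum_j(-t)^j\dim\fg_w^j$. Let $W$ denote the virtual Poincar\'e polynomial of a stack, normalised by $W(\C)=t^2$, and put
$$
\Exp\Big(\sum a_{j,w}\,t^je^w\Big)\ :=\ \prod\big(1-t^je^w\big)^{-a_{j,w}}.
$$

\begin{thm}[\cite{DHS2}]\label{DHS}
The BPS cohomology of $\cA$ is $\fg$. Up to the standard shifts and Tate twists, $\bigoplus_wH^{BM}_*(\fM(w))\cong\Sym\big(\fg\otimes H^*(B\C^*)\big)$ as graded mixed Hodge structures. In particular
\begin{equation}\label{PBW}
\sum_wt^{-w^2}\,W\big(\fM(w)\big)\,e^w\ =\ \Exp\bigg(\sum_{w\ne0}\frac{\Omega_w}{1-t^{-2}}\,e^w\bigg).
\end{equation}
\end{thm}

Of the $\chi$-independence theorem we need only the following case.

\begin{thm}[\cite{DHKSV}]\label{chi}
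Let $S$ be a $K3$ or abelian surface whose N\'eron-Severi group is generated by an ample class $h$, and let $m\ge1$. As a graded vector space, the BPS cohomology of semistable sheaves of class $(0,mh,\chi)$ does not depend on $\chi$.
\end{thm}

\subsection{Wall crossing and deformation}
For $w\in\Gamma$ define
$$
B_w\ :=\ \begin{cases}P\big(\Hilb^{w^2/2+1}S\big)&\text{if $S$ is $K3$},\\
P\big(\Hilb^{w^2/2}S\times\widehat S\,\big)&\text{if $S$ is abelian},\end{cases}
$$
and set $B_w=0$ for $w\notin\Gamma$. Notice that $B_w$ does not see the divisibility of $w$.

\begin{prop}\label{mult}
For the category $\cA$ of Section \ref{cat} we have $\Omega_w=B_w$ for all nonzero $w\in\Gamma^+$.
\end{prop}

\begin{proof}
The rank 0 part of $\fg$ is abelian, with one copy of $H^*(S)[2]$ in each class $(0,0,-n)$. So we may assume $w$ has positive rank. Write $w=mw_0$ with $w_0$ primitive and $w_0^2=2k$.

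The coefficient of $e^w$ in the logarithm of the left hand side of \eqref{PBW} is $t^{-w^2}J^w/(t^2-1)$, where $J^w$ is Joyce's invariant \cite{Jo}. Toda \cite{To1} proves that on a $K3$ or abelian surface $J^w$ is constant on Bridgeland's component of the space of stability conditions. He also proves that it equals the invariant defined by Gieseker stability, which is independent of the polarisation \cite{Jo}. By \eqref{PBW} and M\"obius inversion, $\Omega_w$ is a universal expression in the $J^{w/d}$ for $d\,|\,m$. So we may compute $\Omega_w$ using Gieseker stability for a polarisation which is generic for all $jw_0$, $j\le m$. Then only the generators of classes $jw_0$ contribute to $\fg_w$.

Suppose first that $k\le0$. The moduli spaces are known by work of Mukai and Yoshioka; see \cite[Chapter 6]{HL} and \cite{Yo}. There are no stable sheaves of class $jw_0$ for $j\ge2$.
\begin{itemize}
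\item If $w_0\notin\Gamma$ there are none for $j=1$ either, so $\fg_w=0$.
\item If $S$ is $K3$ and $k=-1$ there is exactly one. So $\Omega_{w_0}=1$, and $\Omega_w=0$ for $m\ge2$.
\item If $k=0$ they form a surface of the same type as $S$. The generators commute, so $\Omega_w=P(S)$ for all $m$.
\end{itemize}
In each case $\Omega_w=B_w$.

Now suppose $k>0$. None of the relations \eqref{serre} applies, so $\fg_w$ is a graded piece of the free Lie superalgebra on the intersection cohomology of the Gieseker spaces $M(jw_0)$, $j\le m$. These spaces are irreducible with dense stable locus. By Perego and Rapagnetta \cite{PR}, up to locally trivial deformation $M(jw_0)$ depends only on $j$, $k$ and whether $S$ is $K3$ or abelian. Their theorem includes rank 0. In a proper locally trivial family the intersection cohomology groups of the fibres form local systems. So $\Omega_w$ is unchanged if we replace $S$ by a surface of the same type with N\'eron-Severi group $\Z h$, $h^2=2k$, and replace $w_0$ by $(0,h,1)$.

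Theorem \ref{chi} now gives $\Omega_w=\Omega_{(0,mh,m)}=\Omega_{(0,mh,1)}$. Every semistable sheaf of class $(0,mh,1)$ is stable, so the last term is $P\big(M(0,mh,1)\big)$. This class is primitive and has square $w^2$. So its moduli space is deformation equivalent to the variety in the definition of $B_w$ \cite{Yo}.
\end{proof}

\section{The denominator formula}\label{den}

Define
\begin{equation}\label{Pi}
\Pi\ :=\ \Exp\Big(-\sum_{w\in\Gamma}B_w\,e^w\Big).
\end{equation}
Each coefficient is a finite alternating sum of products of exterior powers of the $B_w$.

\begin{thm}\label{main}
Let $(S,H)$ be any polarised $K3$ or abelian surface, and let $v$ be a Mukai vector of positive rank and slope $\mu$ with $v^2>0$. Suppose that
\begin{equation}\label{dom}
(v,s)\ge0\ \text{ for each summand $s$ of $v$ with $s^2=-2$ and $N(s)\ne\emptyset$.}
\end{equation}
Then $P\big(\Nb(v)\big)$ is the coefficient of $e^v$ in $-\Pi$. If \eqref{dom} fails then $N(v)$ is empty.
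\end{thm}

The excluded classes, with $v^2\le0$, have moduli spaces of dimension at most 2.

\begin{proof}
Nonisomorphic simple objects $E,F$ of $\cA$ have $\Hom(E,F)=0=\Ext^2(E,F)$, so
\begin{equation}\label{pos}
\big(v(E),v(F)\big)\ =\ \dim\Ext^1(E,F)\ \ge\ 0.
\end{equation}
This proves the last statement.

By Proposition \ref{mult} we have $\Pi=\Exp\big(-\sum\Omega_we^w\big)$. By the Poincar\'e-Birkhoff-Witt theorem this is the inverse of the signed Hilbert series of the enveloping algebra $U(\fg)$. Discard all generators whose class is not a summand of $v$. This does not change $\fg_w$ for any summand $w$ of $v$, so it does not change the coefficient of $e^v$. Finitely many generators remain.

Suppose $S$ is abelian. There are no classes of square $-2$. By Lemma \ref{orth}, $U(\fg)$ is the free product of the tensor algebra on $\bigoplus_{w^2>0}V_w$ with one graded symmetric algebra for each isotropic ray. The quantity $1-(\text{Hilbert series})^{-1}$ is additive under free products. For the symmetric algebras it involves only isotropic classes. For the tensor algebra it is $\sum_{w^2>0}P\big(\Nb(w)\big)e^w$, by \eqref{same}. This gives the result.

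Now suppose $S$ is $K3$. Proposition \ref{mult} shows that $\fg$ has no odd cohomology, so it is an ordinary Lie algebra. Choose a homogeneous basis $\{x_i\}$ of the generators. Let $x_i$ have class $w_i$ and cohomological degree $d_i$. By \eqref{pos} and Lemma \ref{orth}, the numbers $-(w_i,w_j)$ form a generalised Cartan matrix in the sense of Borcherds. By \eqref{serre}, $\fg$ is the positive part of the associated generalised Kac-Moody algebra. Call $i$ \emph{real} if $w_i^2=-2$ and \emph{imaginary} otherwise. For real $i$ the moduli space is a point, so $d_i=0$.

The classes $w_i$ need not be linearly independent. So we work in the free abelian group on symbols $\alpha_i$ and $\rho$, with a symmetric form satisfying $(\alpha_i,\alpha_j)=(w_i,w_j)$, and $(\rho,\alpha_i)=1$ for real $i$. The Weyl group is generated by the reflections $\beta\mapsto\beta+(\beta,\alpha_i)\alpha_i$ for real $i$. The denominator formula \cite{Bo1} says that $\Pi$ is the image of
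\begin{equation}\label{WKB}
\sum_u\sum_I(-1)^{\ell(u)+|I|}\,e^{\,u(\rho+\alpha_I)-\rho},\qquad\alpha_I:=\sum_{i\in I}\alpha_i,
\end{equation}
under $e^{\alpha_i}\mapsto t^{d_i}e^{w_i}$. Here $u$ runs over the Weyl group and $I$ over the sets of pairwise orthogonal imaginary indices.

Consider a term of \eqref{WKB} which maps to a multiple of $e^v$. For every real $i$ we have
$$
(\rho+\alpha_I,\alpha_i)\ \ge\ 1\quad\text{and}\quad\big(u(\rho+\alpha_I),\alpha_i\big)\ =\ 1+(v,w_i)\ \ge\ 1,
$$
by \eqref{pos} and \eqref{dom} respectively. If $u\ne1$ then $u^{-1}\alpha_i$ is a negative root for some real $i$. The first inequalities then give $(\rho+\alpha_I,u^{-1}\alpha_i)<0$, contradicting the second. So $u=1$ and $v=\sum_{i\in I}w_i$.

If $|I|\ge2$ then Lemma \ref{orth} gives $v^2=0$, which is excluded. So $I$ is a single index $i$ with $w_i=v$. These terms add up to $-\sum_{w_i=v}t^{d_i}$, which is $-P\big(\Nb(v)\big)$ by \eqref{same}.
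\end{proof}

\begin{proof}[Proof of Theorem \ref{SU}]
Here $\mu=0$ and $v=(r,0,r-n)$, so $v^2=2r(n-r)>0$. To say $H$ is generic means that all summands of $v$ have $c_1=0$. By the bound in Section \ref{cat} this excludes a locally finite set of walls, and it is automatic in Picard rank 1.

So the summands lying in $\Gamma$ have the form $w=(a,0,a-b)$ with $a,b\ge0$, and $w^2/2+1=ab-a^2+1$. The only one of square $-2$ is $v(\cO_S)$, for which \eqref{dom} reads $n-2r\ge0$. Now set $e^w=p^aq^b$ in Theorem \ref{main}.
\end{proof}

\section{Computations on a $K3$ surface}\label{comp}

\subsection{Rank two}
We prove Theorem \ref{leech}. Set $t=1$ and $q=e^{2\pi i\tau}$, and write
$$
\Delta(\tau)\ =\ q\prod_{m\ge1}(1-q^m)^{24},\qquad\text{so that}\quad Z_1\ =\ q/\Delta(\tau).
$$
Let $I(q):=\sum_kI\chi(\Nb_k)q^k$. A rank 2 class with instanton number $k$ has square $4k-8$. So the sum of the $B_wq^k$ over the rank 2 classes with our fixed $c_1$ is
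$$
Z_2\ :=\ \sum_ke\big(\Hilb^{2k-3}S\big)\,q^k\ =\ \frac{q^2}2\bigg(\frac1{\Delta(\tau/2)}\pm\frac1{\Delta((\tau+1)/2)}\bigg).
$$
The sign is $+$ if $c_1^2\equiv0\pmod4$, when $k\in\Z$. It is $-$ if $c_1^2\equiv2\pmod4$, when $k\in\frac12+\Z$.

Suppose $c_1$ is not divisible by 2. For generic $H$ there are no rank 1 summands, so Theorem \ref{main} gives
\begin{equation}\label{odd}
I(q)\ =\ Z_2/Z_1
\end{equation}
in degrees $k>2$. Condition \eqref{dom} holds because the only possible $s$ has instanton number $\frac32$, and $(v,s)=2k-5$. For $k=\frac32$ and $k=2$ every stable sheaf is locally free, since otherwise its double dual would have square less than $-2$. The moduli spaces are then a point and a $K3$ surface. So \eqref{odd} holds in all degrees.

If $c_1$ is divisible by 2 we twist by a line bundle to make $c_1=0$. The coefficient of $p^2$ in $-\Pi$ is
$$
\frac1{Z_1}\Big(Z_2-\tfrac12Z_1^2+\tfrac12Z_1(q^2)\Big)\ =\ -24q+98280\,q^4+2358720\,q^5+\cdots.
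$$
Since $N(2,n)$ is empty for $n\le3$, Theorem \ref{SU} shows that $I(q)$ is this series plus $24q$.

Now put
$$
f_1=\frac{\Delta(\tau)^2}{\Delta(\tau/2)}\,,\qquad f_2=\frac{\Delta(\tau)^2}{\Delta((\tau+1)/2)}\,,\qquad f_3=\frac{\Delta(\tau)^2}{\Delta(2\tau)}\,.
$$
These are holomorphic modular forms of weight 12 for the principal congruence subgroup of level 2. Let $F:=2I/Z_1$ if $\xi\ne0$, and $F:=1+2I/Z_1$ if $\xi=0$. We have shown that
$$
F\ =\ \left\{\begin{array}{lll}
f_1-f_2&=\ 2q^{3/2}+O(q^{5/2})&\quad\text{if }\xi^2=6,\\
f_1+f_2&=\ 48q^2+O(q^3)&\quad\text{if }\xi^2=8,\\
f_1+f_2+f_3+48\Delta&=\ 1+O(q^4)&\quad\text{if }\xi=0.
\end{array}\right.
$$
Theorem \ref{leech} is the claim that $F$ equals $\theta:=\sum_{\lambda\in\xi+2\Lambda}q^{\lambda^2/4}$.

The series $\theta$ is the theta series of a coset of the level 2 lattice $\sqrt2\Lambda$ in its dual, so it is a modular form of the same weight and level as $F$. All vectors in $\xi+2\Lambda$ have square congruent to $\xi^2$ modulo 4. The shortest are $\pm\xi$ if $\xi^2=6$, and 48 vectors of square 8 if $\xi^2=8$ \cite[Chapter 10]{CS}. The nonzero vectors of $2\Lambda$ have square at least 16. So in each case $F-\theta$ vanishes at the cusp $\infty$ to order at least 5 in the local coordinate $q^{1/2}$.

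Let $\tau=i\epsilon$ tend to $0$. Poisson summation gives $\epsilon^{12}\theta\to2^{-12}$. The transformation law of $\Delta$ gives $\epsilon^{12}f_1\to2^{-12}$, while $f_2$, $f_3$ and $\Delta$ decay exponentially. So $F-\theta$ vanishes at the cusp $0$. It is multiplied by $\pm1$ under $\tau\mapsto\tau+1$, so it vanishes at the cusp $1$ too. This makes at least 7 zeros, but a nonzero form of this weight and level has exactly 6. Therefore $F=\theta$. \hfill$\square$

\subsection{Large instanton number}
As $c_2\to\infty$ the Betti numbers of smooth Gieseker spaces on $S$ tend to those of the Hilbert schemes, whatever the rank. For Uhlenbeck spaces the limit depends on the rank.

\begin{prop}
Fix $r\ge2$. As $n\to\infty$, with $H$ generic, the polynomial $\sum_i\dim IH^{2i}\big(\Nb(r,n)\big)y^i$ converges coefficientwise to
$$
(1-y)\prod_{m\ge1}\frac{(1-y^{rm-1})(1-y^{rm})^{22}(1-y^{rm+1})}{(1-y^m)^{24}}\,.
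$$
\end{prop}

\begin{proof}
Set $y=t^2$ and $d=rn-r^2+1$, so the polynomial is $y^dP\big(\Nb(r,n)\big)$. Expand the product in Theorem \ref{SU}. Each monomial $t^jp^aq^b$ occurring in a factor with $a<r$ has $y$-degree at least $-(r-1)b$. So the terms which use no factor with $a=r$ contribute $O(y^{n-r^2+1})$, which tends to zero.

Write $1/Z_1=\sum_l\phi_l(y)q^l$ for the product of the factors with $a=0$. The remaining terms add up to
$$
\sum_l\phi_l(y)\,y^{rl}\cdot y^{d-rl}P\big(\Hilb^{d-rl}S\big).
$$
Here $\phi_l(y)y^{rl}=O(y^{(r-1)l})$. By \eqref{got} the second factor is a polynomial in $y$ which tends to $(1-y)\prod_m(1-y^m)^{-24}$. So the limit is this series times the value of $1/Z_1$ at $q=y^r$.
\end{proof}

\begin{rmk}
At $t=1$ the product in Theorem \ref{SU} consists of those factors of the fake monster denominator \cite{Bo2} whose roots lie in the hyperbolic plane of $I\!I_{25,1}=\Lambda\oplus I\!I_{1,1}$. This makes the appearance of $\Lambda$ in Theorem \ref{leech} less surprising, but we know no geometric construction of classes in $IH^*(\Nb_k)$ from Leech vectors.

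For $\xi=0$ the series $q^{-1}I(q)$ is the difference of nonzero weakly holomorphic modular forms of weights $0$ and $-12$. So it differs from the Vafa-Witten partition function \cite{VW}, which has pure weight $-12$.
\end{rmk}

\end{document}
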